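# A short proof of the strong law for interacting urns on infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandyopadhyay and Das proved that balanced urns interacting along a locally finite directed graph converge almost surely to the Perron–Frobenius vector of their irreducible aperiodic reinforcement matrix. Their proof uses branching Markov chains on random forests. We give a half-page proof from the strong law for bounded martingale differences and the convergence theorem for finite Markov chains. The proof also removes their assumption that the initial masses are uniformly bounded. Finally, we find the exact condition on the matrix under which the conclusion holds on all graphs. In particular, aperiodicity cannot be dropped.

## 1. The theorem

### The model

Consider a finite or infinite directed graph with vertex set $V$, with loops allowed. Assume that the set $N_v$ of in-neighbours of each vertex $v$ is finite and non-empty, and put $d_v=|N_v|$. Let $R$ be a non-negative $k\times k$ matrix whose rows all sum to $r>0$, so that
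$$S=R/r$$
is a stochastic matrix. Let $e_1,\dots,e_k$ be the standard unit row vectors.

Each vertex $v$ carries an urn. Its composition at time $n$ is a row vector $C_n^v\in[0,\infty)^k$ of total mass $T_n^v$. The initial compositions are arbitrary non-zero vectors. At each time $n\ge1$, a colour $Z_n^v$ is drawn from every urn. Given the past $\mathcal F_{n-1}=\sigma(Z_t^u:u\in V,\ t<n)$, the draws are independent and $Z_n^v$ has law $C_{n-1}^v/T_{n-1}^v$. Each urn is then reinforced by the draws of its in-neighbours:
$$
C_n^v=C_{n-1}^v+a_v\sum_{u\in N_v}e_{Z_n^u}R. \tag{1}
$$
Here $a_v=1$ for *sum-reinforcement* and $a_v=1/d_v$ for *average-reinforcement*. The colour proportions in the urn and the colour frequencies among its draws are the probability vectors
$$
X_n^v=\frac{C_n^v}{T_n^v},\qquad Y_n^v=\frac1n\sum_{t=1}^n e_{Z_t^v}.
$$

**Theorem 1.** *Suppose that $R$ is irreducible and aperiodic, and let $\pi$ be the unique probability vector with $\pi R=r\pi$. Then, under either reinforcement rule, for every $v\in V$,*
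$$
X_n^v\to\pi\quad\text{and}\quad Y_n^v\to\pi\qquad\text{almost surely.}
$$
*More generally, this conclusion holds whenever*
$$
e_iS^m\to\pi\quad\text{as }m\to\infty,\text{ for every colour }i. \tag{E}
$$

### Previous results

For a single urn the result is classical; see Athreya and Karlin [2]. For two colours and sum-reinforcement on a finite directed graph, it was proved by Kaur and Sahasrabudhe [7] using stochastic approximation. Aletti and Ghiglietti [1] used stochastic approximation for finite systems that interact through the drawing rule.

The best previous result is the main theorem of Bandyopadhyay and Das [3, Theorem 3.10]. It is the irreducible aperiodic case of Theorem 1, under the additional assumption $\sup_vT_0^v<\infty$. To my knowledge, theirs is the only earlier proof for general locally finite graphs. It extends the single-urn method of [4, 5] and has four stages:

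1. The draws are represented by a branching Markov chain on an interacting random recursive forest.
2. That forest is compared with auxiliary forests, and these with Hoppe trees.
3. Estimates on depths and distances in the forests give bounds on the covariances of the draws.
4. Lyons's strong law for weakly correlated variables [9] gives almost sure convergence.

### What is new

The main contribution is the proof in Section 2, which replaces all four stages by one induction. It uses no auxiliary process, no covariance estimate for the draws, no rate of mixing, and no result from [3] or from urn theory.

The statement also improves in two ways. The bound on the initial masses is removed, and the hypothesis on $R$ is weakened to (E). Section 3 shows that (E) is necessary. This disproves the suggestion in [3, Remark 3.4] that aperiodicity can be omitted.

Iteratively improving almost sure bounds on a $\limsup$ is a familiar device. Couzinié and Hirsch [6] use such a bootstrap for a different, nonlinear urn model on infinite graphs; see Qin [10] for recent progress on that model. Here we iterate on the test function: passing from an urn to its in-neighbours replaces $f$ by $Sf$.

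## 2. The proof

We use two textbook facts.

**Fact A** (convergence theorem for finite Markov chains [8, Theorem 4.9]). *An irreducible aperiodic stochastic matrix $S$ satisfies (E), with $\pi$ its unique stationary distribution.*

**Fact B** (strong law for bounded martingale differences). *If $(M_n)$ is a real martingale with $M_0=0$ and $|M_n-M_{n-1}|\le1$, then $M_n/n\to0$ almost surely.*

For completeness, here is the standard proof of Fact B. The increments are orthogonal, so $\mathbb EM_n^2\le n$. Hence $\mathbb E\sum_j(M_{j^2}/j^2)^2<\infty$, and $M_{j^2}/j^2\to0$ almost surely. Finally, $|M_n-M_{j^2}|\le2j$ for $j^2\le n<(j+1)^2$.

**Proof of Theorem 1.** By Fact A we may assume (E). Summing (1) gives
$$
C_n^v=C_0^v+na_vr\sum_{u\in N_v}Y_n^uS,\qquad T_n^v=T_0^v+na_vrd_v.
$$
Dividing, we get for each fixed $v$, as $n\to\infty$,
$$
X_n^v=\frac1{d_v}\sum_{u\in N_v}Y_n^uS+o(1). \tag{2}
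$$
Since $\mathbb E[e_{Z_t^v}\mid\mathcal F_{t-1}]=X_{t-1}^v$, Fact B applies to each coordinate of $\sum_{t=1}^n(e_{Z_t^v}-X_{t-1}^v)$. So for each fixed $v$,
$$
Y_n^v=\frac1n\sum_{t=0}^{n-1}X_t^v+o(1)\qquad\text{almost surely.} \tag{3}
$$

For a column vector $f\in\mathbb R^k$, write $\max f$ for its largest entry. We claim that for every $m\ge0$, every $v$ and every $f$,
$$
\limsup_{n\to\infty}X_n^vf\le\max(S^mf)\qquad\text{almost surely.} \tag{4}
$$
For $m=0$ this holds because $X_n^v$ is a probability vector. If it holds for $m$, then almost surely
$$
\limsup_n X_n^vf
\;\le\;\max_{u\in N_v}\limsup_n Y_n^uSf
\;\le\;\max_{u\in N_v}\limsup_n X_n^uSf
\;\le\;\max(S^{m+1}f).
$$
The first inequality follows from (2), since $N_v$ is finite. The second follows from (3), since taking Cesàro averages does not increase the $\limsup$ of a sequence. The third is the induction hypothesis for the vector $Sf$ at the finitely many vertices $u\in N_v$. This proves (4).

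By (E), $\max(S^mf)\to\pi f$ as $m\to\infty$. Hence $\limsup_nX_n^vf\le\pi f$ almost surely. Applying this to $f$ and $-f$, for each coordinate vector $f$, gives $X_n^v\to\pi$ almost surely. Then (3) gives $Y_n^v\to\pi$ almost surely. $\square$

The size of the graph plays no role because $n\to\infty$ is taken before $m\to\infty$. For fixed $v$ and $m$, the proof of (4) involves only the finitely many urns within $m$ backward steps of $v$. The errors in (2) and (3) therefore need not be uniform in $v$, and no uniform bound on degrees or initial masses is required.

## 3. Condition (E) is necessary

**Theorem 2.** *Let $R$ be a non-negative matrix with row sums $r>0$, and let $\pi$ be a probability vector for which (E) fails. On the directed line $V=\mathbb Z$, $N_v=\{v-1\}$, there are initial compositions, each of mass $1$, for which neither $X_n^0$ nor $Y_n^0$ converges to $\pi$, even in probability.*

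**Proof.** First consider any graph, and suppose that the initial compositions are probability vectors $\mu_v$ satisfying
$$
\mu_v=\frac1{d_v}\sum_{u\in N_v}\mu_uS\qquad\text{for all }v. \tag{5}
$$
Then $\mathbb EX_n^v=\mu_v$ for all $n$ and $v$. Indeed, this holds at time $0$. If it holds at all times before $n$, then (1) gives
$$
\mathbb EC_n^v=\mu_v+na_vr\sum_{u\in N_v}\mu_uS=(1+na_vrd_v)\mu_v=T_n^v\mu_v,
$$
and $T_n^v$ is deterministic. It follows that $\mathbb EY_n^v=\mu_v$ as well.

Since (E) fails and the simplex is compact, there are a colour $i$ and a sequence $m_j\to\infty$ such that $e_iS^{m_j}$ converges to some $\mu_0\ne\pi$. Passing to a diagonal subsequence, we may assume that
$$\mu_v=\lim_{j\to\infty}e_iS^{m_j+v}$$
exists for every $v\in\mathbb Z$. Then $\mu_v=\mu_{v-1}S$, which is (5) on the directed line. With these initial compositions, the bounded vectors $X_n^0$ and $Y_n^0$ have constant mean $\mu_0\ne\pi$. So neither converges to $\pi$ in probability. $\square$

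If $R$ is irreducible and periodic, its stationary vector $\pi$ is strictly positive, while $(S^m)_{ii}=0$ for infinitely many $m$. Thus (E) fails, and the conclusion of [3, Theorem 3.10] fails on the directed line for every such $R$.

There are also counterexamples on undirected graphs with all colours initially present. Take
$$R=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \pi=\left(\tfrac12,\tfrac12\right),$$
on a bipartite graph such as $\mathbb Z^d$ or a single edge. Start the urns on one side from $(\frac23,\frac13)$ and those on the other from $(\frac13,\frac23)$. Then (5) holds, so no urn converges to $\pi$ in probability. On finite graphs, this matrix was already recognised as exceptional in [7].

## 4. Two variants with the same proof

**Drawing-based interaction.** In this model [1], [3, Section 4.2], the draw $Z_n^v$ has conditional law $\sum_{u\in N_v}w_{uv}X_{n-1}^u$, where $w_{uv}\ge0$ and $\sum_{u\in N_v}w_{uv}=1$. The update is $C_n^v=C_{n-1}^v+e_{Z_n^v}R$. Relations (2) and (3) become
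$$
X_n^v=Y_n^vS+o(1),\qquad
Y_n^v=\sum_{u\in N_v}w_{uv}\,\frac1n\sum_{t=0}^{n-1}X_t^u+o(1)\quad\text{almost surely.}
$$
They again give
$$\limsup_nX_n^vf\le\max_{u\in N_v}\limsup_nX_n^uSf,$$
and hence (4). Under (E), both $X_n^v$ and $Y_n^v$ therefore converge almost surely to $\pi$. This proves [3, Theorem 4.4], again without the bound on initial masses.

**General colour spaces.** Let the colours form any measurable space. Let the $C_0^v$ be finite non-zero measures, let $R=rS$ for a Markov kernel $S$, and read $e_z$ as the point mass at $z$. Relations (2) and (3) hold when integrated against any fixed bounded measurable function $f$. The induction then gives (4), with $\sup$ in place of $\max$.

Consequently, if $S^mf$ converges uniformly to a constant $\pi f$, then $X_n^vf\to\pi f$ and $Y_n^vf\to\pi f$ almost surely. For one vertex with a loop, countably many colours, and $f$ the indicator of a colour, this recovers the strong law of Bandyopadhyay, Janson and Thacker [4].
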